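# Stably free modules of large rank over the group ring of a torsion-free polycyclic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge 1$ we construct a torsion-free polycyclic group $G$ and infinitely many pairwise non-isomorphic stably free $\mathbb ZG$-modules of rank $r$, none of which has a non-zero free summand. These properties persist over every formally real field. Thus the failure of Serre's problem for polycyclic group rings is not confined to rank one, or to any bounded rank. The modules come from a class of unimodular rows over a skew Laurent extension, and they are distinguished by Euler numbers.

## 1. Introduction

Let $G$ be a torsion-free polycyclic group and let $k$ be $\mathbb Z$ or a field. When $G$ is abelian, $kG$ is a Laurent polynomial ring, and its finitely generated projective modules are free by the work of D. Quillen, A. A. Suslin and R. G. Swan [10, 13, 16]. For non-abelian groups, non-free projective modules were found by V. A. Artamonov [1], J. Lewin [5] and J. T. Stafford [12]. In particular, Stafford showed that $kG$ has a non-free stably free right ideal whenever $G$ is non-abelian and poly-(infinite cyclic).

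Such an ideal has rank one. In several other non-commutative versions of Serre's problem, rank one is the only exception. Projective modules of rank at least two are free over the Weyl algebras in characteristic zero [11] and over quantum polynomial rings with generic parameters [2]. The same holds over polynomial rings over a division ring which is finite over its centre [14], in spite of the rank one examples of [9]. This leads to the following question.

*Is every finitely generated projective $kG$-module of rank at least two free?*

To our knowledge this has remained open. The closest result we know is due to J. Nicholson [8], who constructed non-free stably free modules of every rank over integral group rings. His groups are free products, and their group rings are not Noetherian.

We show that the answer is negative in every rank (Theorem 6.2). Our groups have the form $\mathbb Z^n\rtimes\mathbb Z$, with the generator of $\mathbb Z$ acting by an automorphism of order two or four. In rank two one can take $\mathbb Z^4\rtimes_{-1}\mathbb Z$.

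The proof runs as follows. Let $y$ generate the factor $\mathbb Z$, and let $a_1,\dots,a_r$ be Laurent polynomials. Suppose that the common zero scheme of the $a_i$ and their conjugates splits into two parts, on which a central element $z$ takes the values $0$ and $1$. We patch the units $-y$ and $1$ on these two parts, and show in §3 that
$$(a_1,\dots,a_r,\ z-(1-z)y)$$
is unimodular. In §4 we evaluate this row on a torus of real representations of $G$. Its kernel becomes a pull-back of the tangent bundle of an even-dimensional sphere. The Euler number is twice a signed count of points of the first part. In §5 we use the fifteenth roots of unity to make all the signs agree, while keeping integer coefficients.

Several of the ingredients are classical. The use of the tangent bundle of a sphere to detect non-freeness goes back to Kaplansky and Swan [15]. Stafford's ideals [12] come from rows of length two with one entry linear in $y$, and our rows are modelled on his. Separating a zero scheme by means of generators of $I/I^2$ is a standard device (see [7]). Counting its real points with signs belongs to the theory of Euler class groups of S. M. Bhatwadekar and R. Sridharan [3].

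We also obtain a non-cancellation result for finite complexes. For the groups $\mathbb Z^{2r}\rtimes_{-1}\mathbb Z$ with $r$ even, we determine to within one the largest rank of a non-free stably free module over a formally real field.

Our invariant needs a real point of the coefficient ring. We do not decide the question for fields in which $-1$ is a sum of squares, such as $\mathbb C$ or a finite field.

## 2. Preliminaries

All modules are right modules. A row $v=(v_1,\dots,v_{r+1})$ over a ring $B$ is *unimodular* if $\sum v_iB=B$. In that case
$$P(v)=\Big\{(p_i)\in B^{r+1}\ \Big|\ \sum v_ip_i=0\Big\}$$
satisfies $P(v)\oplus B\simeq B^{r+1}$. So it is stably free of rank $r$, and its formation commutes with extension of scalars.

**Notation 2.1.** Let $\Lambda$ be a free abelian group of finite rank, written multiplicatively. Let $h\ge1$, and let $\sigma$ be an automorphism of $\Lambda$ with $\sigma^h(x)=x^{-1}$ for all $x\in\Lambda$. Put
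$$G=\Lambda\rtimes\langle y\rangle,\qquad yxy^{-1}=\sigma(x),$$
where $y$ has infinite order. Then $G$ is poly-(infinite cyclic), hence torsion-free, and $\Lambda\times\langle y^{2h}\rangle$ is an abelian subgroup of finite index.

Put $S=\mathbb Z\Lambda$ and $B=\mathbb ZG$. Then $ya=\sigma(a)y$ for $a\in S$, so the $\sigma$-invariant elements of $S$ are central in $B$. We write $\bar a=\sigma^h(a)$.

Let $T=\operatorname{Hom}(\Lambda,S^1)$. Every $a\in S$ defines a smooth function $\theta\mapsto a(\theta)$ from $T$ to $\mathbb C$, and $\bar a(\theta)$ is the complex conjugate of $a(\theta)$. For an ideal $I$ of $S$, let $Z(I)\subset T$ be its set of common zeros. Elements of $I^2$ have zero differential at the points of $Z(I)$.

We need an invariant form of a familiar consequence of Nakayama's lemma.

**Lemma 2.2.** *Let $J\subset I$ be ideals of $S$ with $\sigma(I)=I$ and $I=J+I^2$. Then there is a $\sigma$-invariant $z\in I$ with $(1-z)I\subset J$. In particular $z(1-z)\in J$.*

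*Proof.* The finitely generated module $I/J$ satisfies $I\cdot(I/J)=I/J$. Hence $(1-z_0)I\subset J$ for some $z_0\in I$. Define $z$ by
$$1-z=\prod_{j=0}^{2h-1}\big(1-\sigma^j(z_0)\big).\qquad\square$$

We recall two facts from topology [6]. Let $X$ be a closed connected oriented manifold of even dimension $N$.

(i) An orientable real vector bundle of rank $N$ on $X$ has an Euler number, whose absolute value depends only on the isomorphism class of the bundle. It is zero if the bundle has a nowhere vanishing section.

(ii) For a smooth map $g\colon X\to S^N$, the Euler number of $g^*TS^N$ is $2\deg g$.

## 3. A class of unimodular rows

**Definition 3.1.** A *datum of rank $r$* consists of a $\sigma$-stable ideal $I$ of $S$ and elements $a_1,\dots,a_r\in I$ such that $I=J+I^2$, where $J$ is the ideal of $S$ generated by all the $\sigma^j(a_i)$. Given a datum, we choose $z$ as in Lemma 2.2 and put
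$$w=z-(1-z)y,\qquad v=(a_1,\dots,a_r,w).$$

The ideal $J$ is given by $2hr$ generators, of which only $r$ appear in $v$. The last entry of $v$ makes up for the others.

**Lemma 3.2.** *The row $v$ is unimodular over $B$.*

*Proof.* Suppose not. Then there are a simple $B$-module $M$ and a non-zero $e\in M$ with $ea_i=0$ for all $i$ and $ew=0$. The elements $z$ and $1-z$ are central. By Schur's lemma, each acts on $M$ as zero or as an automorphism.

If $z$ acts as zero, then $0=ew=-ey$. If $1-z$ acts as zero, then $0=ew=e$. Both are impossible, so both elements act as automorphisms.

Let $\gamma$ be the automorphism $z(1-z)^{-1}$ of $M$. The relation $ew=0$ says that $ey=\gamma(e)$. Therefore $ey^j=\gamma^j(e)$ for $j\ge0$, and
$$e\,\sigma^j(a_i)=e\,y^ja_iy^{-j}=\gamma^j(ea_i)\,y^{-j}=0.$$
Thus $eJ=0$. But $z(1-z)\in J$ acts on $M$ as an automorphism, a contradiction. $\square$

## 4. The vector bundle of a row

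Regard $V=\mathbb C^h$ as a real vector space with inner product $\langle\xi,\eta\rangle=\operatorname{Re}\sum\xi_j\bar\eta_j$. For $\theta\in T$ and $a\in S$, define real-linear endomorphisms of $V$ by
$$\rho_\theta(a)(\xi_0,\dots,\xi_{h-1})=\big(\sigma^j(a)(\theta)\,\xi_j\big)_{0\le j<h},$$
$$Y(\xi_0,\dots,\xi_{h-1})=(\xi_1,\dots,\xi_{h-1},\bar\xi_0).$$
Since $\sigma^h(a)(\theta)=\overline{a(\theta)}$, we have $Y\rho_\theta(a)=\rho_\theta(\sigma(a))Y$. So $\rho_\theta(y)=Y$ extends $\rho_\theta$ to a representation of $\mathbb RG$ on $V$, depending continuously on $\theta$. The map $Y$ is orthogonal, and its fixed space is the line $L=\mathbb R\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

Fix a datum of rank $r$, with row $v$, and put $N=2hr$. By Lemma 3.2 the maps
$$V^r\oplus V\longrightarrow V,\qquad(\eta_1,\dots,\eta_r,\xi)\longmapsto\sum_i\rho_\theta(a_i)\eta_i+\rho_\theta(w)\xi \tag{4.1}$$
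are surjective. Their kernels form a real vector bundle $E(v)$ of rank $N$ on $T$.

**Lemma 4.1.** *The isomorphism class of $E(v)$ depends only on the $\mathbb RG$-module $P(v)\otimes_{\mathbb Z}\mathbb R$. If this module has a direct summand isomorphic to $\mathbb RG$, then $E(v)$ has a nowhere vanishing section.*

*Proof.* Let $C=C(T,\mathbb R)$ and $\mathcal V=C(T,V)$. Through $\rho$, the latter is an $(\mathbb RG,C)$-bimodule. The sequence defining $P(v)$ splits, so the module of sections of $E(v)$ is
$$(P(v)\otimes_{\mathbb Z}\mathbb R)\otimes_{\mathbb RG}\mathcal V.$$
A vector bundle on $T$ is determined by its $C$-module of sections [15]. A summand $\mathbb RG$ gives a summand $\mathcal V$, that is, a trivial subbundle of rank $2h$. $\square$

Define
$$\alpha\colon T\to V^r=\mathbb C^{hr},\qquad \alpha(\theta)=\big(\sigma^j(a_i)(\theta)\big)_{1\le i\le r,\ 0\le j<h}.$$
The remaining generators of $J$ are the conjugates of these, so $\alpha^{-1}(0)=Z(J)$. The function $z$ is real-valued, since $\bar z=z$. From $z\in I$ and $(1-z)I\subset J\subset I$ we get
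$$Z(I)\subset Z(J),\qquad z=0\ \text{ on } Z(I),\qquad z=1\ \text{ on } Z(J)\setminus Z(I). \tag{4.2}$$
In particular $(\alpha,2z-1)$ vanishes nowhere. Dividing it by its length gives a smooth map
$$g\colon T\longrightarrow S^N\subset V^r\oplus\mathbb R.$$

**Lemma 4.2.** *There is an isomorphism $E(v)\simeq g^*TS^N$.*

*Proof.* Fix $\theta$, and put $W=\rho_\theta(w)=z-(1-z)Y$. This map preserves $L$ and $L^\perp$, and it acts on $L$ by $2z-1$.

We check that $W$ is invertible on $L^\perp$. Suppose $W\xi=0$ with $\xi\ne0$. Then $z\neq1$, and $\xi$ is an eigenvector of the orthogonal map $Y$ with real eigenvalue $z/(1-z)$. This number is never $-1$. So it is $1$, and $\xi\in L$.

Now write $\xi=(s/h)\mathbf 1+\xi'$ with $s\in\mathbb R$ and $\xi'\in L^\perp$. The vanishing of the $L^\perp$-component of (4.1) determines $\xi'$ linearly in terms of $\eta=(\eta_{ij})$. The vanishing of the $L$-component is the equation
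$$\operatorname{Re}\sum_{i,j}\sigma^j(a_i)(\theta)\,\eta_{ij}+(2z-1)s=0.$$
Hence $(\eta,\xi)\mapsto(\bar\eta,s)$ maps the fibre of $E(v)$ isomorphically onto the orthogonal complement of $(\alpha,2z-1)$. That complement is the fibre of $g^*TS^N$. The formula does not depend on $\theta$, so it defines an isomorphism of bundles. $\square$

**Corollary 4.3.** *Let $X\subset T$ be a closed connected oriented submanifold of dimension $N$. Suppose that $X\cap Z(I)$ consists of $d$ points, and that $\alpha|_X\colon X\to\mathbb C^{hr}$ has positive Jacobian at each of them. Then $E(v)|_X$ has Euler number $\pm2d$.*

*Proof.* By (4.2), the inverse image of the pole $(0,-1)$ under $g|_X$ is $X\cap Z(I)$. In the chart $(\eta,s)\mapsto-\eta/s$ around this pole, $g$ is given by $\alpha/(1-2z)$. At a point of $Z(I)$ both $\alpha$ and $z$ vanish, so this function has differential $d\alpha$. Thus the pole is a regular value and $\deg(g|_X)=\pm d$. Now apply Lemma 4.2. $\square$

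## 5. Generators for a cyclotomic ideal

Let
$$\Phi(t)=t^8-t^7+t^5-t^4+t^3-t+1$$
be the fifteenth cyclotomic polynomial, and let $\zeta$ be a root. Since $\Phi(1)=1$, the element $1-\zeta^l$ is a unit of $\mathbb Z[\zeta]$ whenever $l$ is prime to $15$. Therefore
$$\zeta-\zeta^{-1}\ \text{ and }\ \zeta^4-\zeta^{-4}\ \text{ are units.}\qquad\text{Also }\ \zeta^5+\zeta^{-5}=-1. \tag{5.1}$$

Fix an even integer $c\ge2$ and an integer $m\ge1$. Let $S_0=\mathbb Z[x_1^{\pm1},\dots,x_{2c}^{\pm1}]$, with $\bar x_j=x_j^{-1}$. Put
$$\tau=x_1^m,\qquad e_1=\tau^{-4}\Phi(\tau),\qquad e_j=x_j-1\quad(2\le j\le 2c),$$
and let $I_0=(e_1,\dots,e_{2c})$. We have $\bar e_1=e_1$ and $\bar e_j=-x_j^{-1}e_j$ for $j\ge2$, so $\bar I_0=I_0$. Define
$$b_1=e_1+\tau^5e_2,\qquad b_2=e_3+\tau^4e_4,\qquad b_j=e_{2j-1}+\tau e_{2j}\quad(3\le j\le c).$$

**Lemma 5.1.** *We have $I_0=(b_1,\dots,b_c,\bar b_1,\dots,\bar b_c)+I_0^2$.*

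*Proof.* There is a ring homomorphism $\mathbb Z[\zeta]\to S_0/I_0$ sending $\zeta$ to $\tau$. So (5.1) holds for $\tau$ in $S_0/I_0$. In $I_0/I_0^2$ we have $\bar e_j=-e_j$ for $j\ge2$, and hence
$$b_1-\bar b_1=(\tau^5+\tau^{-5})e_2,\qquad b_2+\bar b_2=(\tau^4-\tau^{-4})e_4,$$
$$b_j+\bar b_j=(\tau-\tau^{-1})e_{2j}\quad(j\ge3).$$
All the coefficients on the right are units. So the submodule generated by the $b_j$ and $\bar b_j$ contains every $e_{2j}$, and then also every $e_{2j-1}$. $\square$

Give the torus $(S^1)^{2c}$ the coordinates $x_j=e^{i\theta_j}$, and orient it by $(\theta_1,\dots,\theta_{2c})$.

**Lemma 5.2.** *The set $Z(I_0)$ has $8m$ points, and the map $(b_1,\dots,b_c)\colon(S^1)^{2c}\to\mathbb C^c$ has positive Jacobian at each of them.*

*Proof.* Put $\psi=m\theta_1$. The points of $Z(I_0)$ are given by $x_2=\dots=x_{2c}=1$ and $\psi\equiv2\pi l/15 \pmod{2\pi}$ with $l$ prime to $15$. There are $8m$ of them.

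Let $f(\psi)=e^{-4i\psi}\Phi(e^{i\psi})$, which is real. At a point of $Z(I_0)$ all the $e_j$ vanish, and
$$de_1=mf'(\psi)\,d\theta_1,\qquad de_j=i\,d\theta_j\quad(j\ge2).$$
So the Jacobian matrix is block diagonal, with one $2\times2$ block for each $b_j$. The map $\mathbb R^2\to\mathbb C$, $(s,t)\mapsto\lambda s+\mu t$, has determinant $\operatorname{Im}(\bar\lambda\mu)$. The blocks therefore have determinants
$$mf'(\psi)\cos5\psi,\quad\sin4\psi,\quad\sin\psi,\ \dots,\ \sin\psi.$$
As $\cos5\psi=-\tfrac12$, the Jacobian is
$$-\tfrac m2\,f'(\psi)\,\sin4\psi\,(\sin\psi)^{c-2}.$$
The last factor is positive, because $c$ is even and $\sin\psi\neq0$. The zeros of $f$ are simple and $f(0)=1$, so the signs of $f'$ at the zeros alternate, starting with a minus sign. This gives the following table.

| $l$ | 1 | 2 | 4 | 7 | 8 | 11 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|
| sign of $f'(\psi)$ | − | + | − | + | − | + | − | + |
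| $4l \bmod 15$ | 4 | 8 | 1 | 13 | 2 | 14 | 7 | 11 |
| sign of $\sin4\psi$ | + | − | + | − | + | − | + | − |

In every column $f'(\psi)\sin4\psi<0$, which proves the lemma. $\square$

## 6. Non-free stably free modules

We first reduce the question to real coefficients.

**Lemma 6.1.** *Let $k$ be a commutative ring in which $-1$ is not a sum of squares, and let $P,P'$ be finitely generated projective $\mathbb ZG$-modules.*

*(a) If $P\otimes k\simeq P'\otimes k$, then $P\otimes\mathbb R\simeq P'\otimes\mathbb R$.*

*(b) If $kG$ is a direct summand of $P\otimes k$, then $\mathbb RG$ is a direct summand of $P\otimes\mathbb R$.*

*Proof.* Represent $P$ and $P'$ by idempotent matrices. Each hypothesis is then witnessed by finitely many matrices over $kG$. So it already holds over a finitely generated subring $k_0$ of $k$.

A commutative ring in which $-1$ is not a sum of squares admits a homomorphism to a real closed field [4, Chapter 4]. The ring $k_0$ is defined by finitely many polynomial equations with integer coefficients. By the Tarski–Seidenberg principle, these equations also have a solution in $\mathbb R$. Extend scalars along the resulting homomorphism $k_0\to\mathbb R$. $\square$

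**Theorem 6.2.** *Let $r\ge1$, and let $G$ be one of the following poly-(infinite cyclic) groups:*

*(a) $G=\mathbb Z^{2r}\rtimes\mathbb Z$, where $r$ is even and the generator acts by $-1$;*

*(b) $G=\mathbb Z[i]^{2r+1}\rtimes\mathbb Z$, where $r$ is arbitrary and the generator acts by multiplication by $i$.*

*Then there are $\mathbb ZG$-modules $P_1,P_2,\dots$ with $P_m\oplus\mathbb ZG\simeq(\mathbb ZG)^{r+1}$ and with the following property. For every commutative ring $k$ in which $-1$ is not a sum of squares, the $kG$-modules $P_m\otimes k$ are pairwise non-isomorphic, and none of them has a non-zero free direct summand. This applies in particular to $k=\mathbb Z$, $\mathbb Q$ and $\mathbb R$.*

*Proof.* For each $m\ge1$ we give a datum of rank $r$ which satisfies the hypothesis of Corollary 4.3 with $d=8m$, on a submanifold $X$ independent of $m$.

*Case (a).* Here $h=1$. Take $c=r$, $S=S_0$, $I=I_0$, $a_j=b_j$ and $X=T$. By Lemma 5.1 this is a datum. Since $\alpha=(b_1,\dots,b_r)$, Lemma 5.2 gives the required hypothesis.

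*Case (b).* Here $h=2$. The group $\Lambda$ has a basis $p_j,q_j$ $(1\le j\le 2r+1)$ with
$$\sigma(p_j)=q_j,\qquad\sigma(q_j)=p_j^{-1}.$$
Take $c=2r$. Put $x_1=p_1$ and $x_2=q_1$, and let $x_3,\dots,x_{4r}$ be the basis elements other than $p_1,q_1,q_2,q_3$. Thus $S=S_0[q_2^{\pm1},q_3^{\pm1}]$. Put
$$I_1=I_0S,\qquad I_2=\sigma(I_1).$$
Since $\sigma^2(I_1)=\bar I_1=I_1$, the automorphism $\sigma$ interchanges $I_1$ and $I_2$.

The ideal $I_2$ contains $\sigma(q_1-1)=p_1^{-1}-1$, and $e_1\equiv\Phi(1)=1$ modulo this element. So $I_1+I_2=S$. Let $I=I_1I_2=I_1\cap I_2$, which is $\sigma$-stable. By the Chinese remainder theorem, choose $a_1,\dots,a_r\in S$ with
$$a_j\equiv b_{2j-1}\pmod{I_1^2},\qquad a_j\equiv\sigma^{-1}(b_{2j})\pmod{I_2^2}.$$
Then $a_j\in I$, and modulo $I_1^2$ we have
$$a_j\equiv b_{2j-1},\quad\sigma(a_j)\equiv b_{2j},\quad\sigma^2(a_j)\equiv\bar b_{2j-1},\quad\sigma^3(a_j)\equiv\bar b_{2j}. \tag{6.1}$$
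Lemma 5.1 now gives $J+I_1^2=I_1$. Applying $\sigma$ gives $J+I_2^2=I_2$. As $I_1$ and $I_2$ are comaximal, localizing at each maximal ideal shows that $J+I^2=I$. So we have a datum.

Let $X\subset T$ be defined by $q_2=q_3=-1$. It is a torus of dimension $4r=N$, with coordinates $x_1,\dots,x_{4r}$. The element $q_2-1=\sigma(p_2-1)$ of $I_2$ vanishes nowhere on $X$. Hence $X\cap Z(I)=X\cap Z(I_1)$, which is the set $Z(I_0)$ of Lemma 5.2. By (6.1), at these points $\alpha|_X$ has the same differential as $(b_1,\dots,b_{2r})$. So Lemma 5.2 again gives the required hypothesis.

In either case, let $v_m$ be the row of the datum and put $P_m=P(v_m)$. By Lemma 3.2, $P_m\oplus\mathbb ZG\simeq(\mathbb ZG)^{r+1}$. By Corollary 4.3, the bundle $E(v_m)|_X$ has Euler number $\pm16m$. These bundles are therefore pairwise non-isomorphic, and none has a nowhere vanishing section. Lemma 4.1 proves the theorem for $k=\mathbb R$, and Lemma 6.1 gives the general case. $\square$

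**Corollary 6.3.** *Let $G$ and $r$ be as in Theorem 6.2, let $M$ be a finite $K(G,1)$-complex, and let $d\ge3$. There is a finite complex $K$ with*
$$K\vee S^d\simeq M\vee\bigvee_{r+1}S^d$$
*which is not homotopy equivalent to $K'\vee S^d$ for any complex $K'$.*

*Proof.* We have $\pi_{d-1}(M\vee S^{d-1})\simeq\mathbb ZG$. Let $K$ be obtained from $M\vee S^{d-1}$ by attaching $r+1$ cells of dimension $d$ along the entries of $v_1$. The reduced homology of its universal cover is $P_1$, concentrated in degree $d$.

By the Hurewicz theorem, $\pi_d(K\vee S^d)\simeq P_1\oplus\mathbb ZG$, which is free. A basis defines a map $M\vee\bigvee_{r+1}S^d\to K\vee S^d$. This map is an isomorphism on fundamental groups and on the homology of the universal covers, so it is a homotopy equivalence. On the other hand, an equivalence $K\simeq K'\vee S^d$ would give $P_1$ a non-zero free summand. $\square$

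Finally, a general position argument shows that the rank in Theorem 6.2(a) is nearly as large as possible.

**Proposition 6.4.** *Let $k$ be an infinite field and $G=\mathbb Z^n\rtimes_{-1}\mathbb Z$. Every stably free $kG$-module of rank $s>\frac n2+1$ is free.*

*Proof.* By descending induction on the number of free summands added, it suffices to show that $P(u)$ is free for every unimodular row $u=(u_0,u_1,\dots,u_s)$ with $s>\frac n2+1$. For this we find $c_1,\dots,c_s\in kG$ such that $(u_i+u_0c_i)_{1\le i\le s}$ is unimodular. Elementary transformations then carry $u$ to $(1,0,\dots,0)$.

Let $F$ be an algebraic closure of $k$. The algebra $kG$ is a finite module over a finitely generated central subalgebra. Let $U$ be the $k$-span of a finite set of module generators, and put $U_F=U\otimes_kF$. Every simple $FG$-module $M$ is finite-dimensional, and the centre acts on it by scalars. Hence $eU_F=M$ for all non-zero $e\in M$.

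Each such $M$ is a quotient of a module induced from a character of the subgroup $\mathbb Z^n\times\langle y^2\rangle$, which has index two. So $\dim M\le2$. The pairs $(M,Fe)$ with $\dim M=2$ are parametrized by a constructible set of dimension at most $n+2$. Those with $\dim M=1$ are parametrized by the characters of $G$, which form a variety of dimension one.

Suppose that $c\in U_F^s$ gives a row which is not unimodular over $FG$. Then for some pair $(M,Fe)$ we have
$$eu_i+(eu_0)c_i=0\qquad(1\le i\le s).$$
Here $eu_0\neq0$, since $u$ is unimodular. For a fixed pair, these equations therefore define an affine subspace of $U_F^s$ of codimension $s\dim M$. So all such $c$ lie in a closed subset of codimension at least $\min(2s-n-2,\ s-1)$, which is positive.

As $k$ is infinite, some $c\in U^s$ lies outside this subset. The corresponding row is unimodular over $FG$, and hence over $kG$ by faithful flatness. $\square$

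Thus, if $r$ is even, $k$ is a formally real field and $G=\mathbb Z^{2r}\rtimes_{-1}\mathbb Z$, then the largest rank of a non-free stably free $kG$-module is $r$ or $r+1$.

## References

[1] V. A. Artamonov, Projective nonfree modules over group rings of solvable groups, *Mat. Sb.* 116 (1981), 232–244.

[2] V. A. Artamonov, Serre's quantum problem, *Russian Math. Surveys* 53 (1998), 657–730.

[3] S. M. Bhatwadekar, R. Sridharan, Zero cycles and the Euler class groups of smooth real affine varieties, *Invent. Math.* 136 (1999), 287–322.

[4] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[5] J. Lewin, Projective modules over group-algebras of torsion-free groups, *Michigan Math. J.* 29 (1982), 59–64.

[6] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.

[7] N. Mohan Kumar, Complete intersections, *J. Math. Kyoto Univ.* 17 (1977), 533–538.

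[8] J. Nicholson, Stably free modules and the unstable classification of 2-complexes, arXiv:2108.02220.

[9] M. Ojanguren, R. Sridharan, Cancellation of Azumaya algebras, *J. Algebra* 18 (1971), 501–505.

[10] D. Quillen, Projective modules over polynomial rings, *Invent. Math.* 36 (1976), 167–171.

[11] J. T. Stafford, Module structure of Weyl algebras, *J. London Math. Soc.* (2) 18 (1978), 429–442.

[12] J. T. Stafford, Stably free, projective right ideals, *Compositio Math.* 54 (1985), 63–78.

[13] A. A. Suslin, Projective modules over polynomial rings are free, *Dokl. Akad. Nauk SSSR* 229 (1976), 1063–1066.

[14] A. A. Suslin, Structure of projective modules over rings of polynomials in the case of a noncommutative ring of coefficients, *Trudy Mat. Inst. Steklov.* 148 (1978), 233–252.

[15] R. G. Swan, Vector bundles and projective modules, *Trans. Amer. Math. Soc.* 105 (1962), 264–277.

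[16] R. G. Swan, Projective modules over Laurent polynomial rings, *Trans. Amer. Math. Soc.* 237 (1978), 111–120.
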